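# A SHORT PROOF OF LICKORISH'S THEOREM ON KNOTTED CONTRACTIBLE 4-MANIFOLDS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lickorish showed that every perfect group with a finite balanced presentation is the fundamental group of the complement in $S^4$ of a 4-manifold $M$ for which $M\times I$ is a 5-ball. A simpler proof is given. Each relator is represented by an unknot in a ball of its own, and everything needed about $M$ then follows from linking numbers.

## 1. Introduction

This note describes a quick way to knot contractible 4-manifolds in the 4-sphere. A manifold *knots* in $S^4$ if it has two embeddings that are homotopic but not ambient isotopic. All embeddings of a contractible manifold are homotopic, so it is enough to find two whose complements have different fundamental groups. Everything here is smooth, with corners rounded. The piecewise linear statements follow by triangulating.

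By Alexander duality, the complement of a compact contractible submanifold of $S^4$ has a perfect fundamental group. Lickorish [7] proved that every perfect group with a *balanced* presentation, one having equally many generators and relators, occurs in this way. Moreover, the submanifold can be chosen so that its product with an interval is a 5-ball. That result is Theorem 3 below.

The proof in [7] splits $S^4$ into two handlebodies by means of a link $a\cup b\subset S^3$ in which $a$ and $b$ are each trivial. The curves of $b$ spell the given relators in the complement of $a$. The difficulty is to control the words that the curves of $a$ spell in the complement of $b$. Lickorish constructs an auxiliary presentation of the trivial group and builds spanning discs for $b$ from meridian discs and bands. He then inserts cancelling pairs of intersection points and reorders the intersections until the auxiliary presentation appears. Finally he applies the theorem of Andrews and Curtis [2].

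Here the components of $b$ are placed in disjoint balls, through each of which every component of $a$ passes just once. The group of the unknot is cyclic, so a single passage can contribute only a power of one meridian, and the power is a linking number. Thus the words spelt by $a$ need no adjustment. The auxiliary presentation, the banded discs, the insertions, the reordering and the Andrews–Curtis theorem are all dispensed with.

The other ingredients are not new. The splitting of $S^4$ is that of [7]. Row reduction of a unimodular matrix is also used there, though for the auxiliary presentation rather than the given one. The recognition of the 5-ball is Mazur's argument [10]. The closest precedent for the treatment of the link is Livingston's [9, Observation 3 and the examples following it], which deals with a single 1-handle by using linking number one and representing a group element by an unknot. Aitchison [1], for another purpose, encodes a presentation in a pair of trivial links, taking the relators in consecutive sectors of a closed braid.

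Quinn [11] and Lickorish [8] prove more general theorems that prescribe both sides of a splitting of $S^4$; see Hillman [5, §2.5] for an account. There is also earlier work of Huck [6] on acyclic 2-complexes in $S^4$ with contractible complement, which I have not been able to consult. None of these results is used. Apart from elementary facts about unknots and fundamental groups, the proof needs only the three textbook statements (A), (B) and (C) of Section 3.

## 2. The construction and an example

The first theorem treats presentations of a convenient form and contains all of the geometry. Section 4 shows that this form can always be achieved.

**Theorem 1.** *Let $G=\langle x_1,\dots,x_n : r_1,\dots,r_n\rangle$, where the exponent sum of $x_i$ in $r_j$ is $1$ if $i=j$ and $0$ otherwise. Then there is a compact 4-manifold $M\subset S^4$ such that $\pi_1(S^4-M)\cong G$ and $M\times I$ is a 5-ball.*

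*Proof.* **The link.** In $\mathbb R^3\subset S^3$ let $a_i$ be the horizontal unit circle with centre $(0,0,i)$. Then $a=a_1\cup\dots\cup a_n$ is a trivial link. In an open half-plane bounded by the vertical axis, take a disc $D$ whose interior contains the set $P$ of $n$ points where $a$ meets that half-plane. The inclusion $D-P\to S^3-a$ identifies the two fundamental groups, which are free on meridians $x_1,\dots,x_n$ of the $a_i$.

Rotate $D$ about the axis through $n$ disjoint intervals of angles. This sweeps out disjoint balls $C_1,\dots,C_n$, numbered in order along the $a_i$. Each is a copy of $D\times I$ meeting $a$ in $P\times I$. They resemble $n$ beads on a necklace of $n$ strands, as in Figure 1.

```
           C_1         C_2               C_n
        +-------+   +-------+         +-------+
 a_1 ---|-------|---|-------|-- ... --|-------|---
  :     |  b_1  |   |  b_2  |         |  b_n  |
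 a_n ---|-------|---|-------|-- ... --|-------|---
        +-------+   +-------+         +-------+
```

*Figure 1. The left and right ends are joined. Inside $C_j$, an unknot $b_j$ winds among the strands.*

Draw in $D-P$ a closed curve, in general position, that represents $r_j$. Choose over- and under-crossings that make it a diagram of the unknot. (Travel once round the curve, passing over at each crossing when it is first met.) Let $b_j$ be an unknot in the interior of $C_j=D\times I$ with this diagram. The $b_j$ bound discs in disjoint balls, so $b=b_1\cup\dots\cup b_n$ is a trivial link. By construction,

$$b_j \text{ represents the conjugacy class of } r_j \text{ in } \pi_1(S^3-a). \tag{1}$$

Now consider $a_i$ as a loop in $S^3-b$. Let $Y$ be the complement in $S^3$ of the interiors of the balls $C_j$. It is simply connected and misses $b$. Take a base point in $Y$.

As $b_j$ is unknotted, $\pi_1(C_j-b_j)$ is infinite cyclic, generated by a meridian $y_j$ of $b_j$. Hence the arc $a_i\cap C_j$ is homotopic in $C_j-b_j$, with its ends fixed, to a power $y_j^{m_{ij}}$ followed by an arc in $\partial C_j$. Make this replacement in every ball. Apart from these $n$ powers, the resulting loop lies in $Y$. So, up to conjugacy, $a_i$ represents

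$$y_1^{m_{i1}}y_2^{m_{i2}}\cdots y_n^{m_{in}}\in\pi_1(S^3-b).$$

Passing to homology shows that $m_{ij}$ is the linking number of $a_i$ and $b_j$. By (1), that same linking number is the exponent sum of $x_i$ in $r_j$. The product is therefore just $y_i$, and

$$a_i \text{ is freely homotopic in } S^3-b \text{ to a meridian of } b_i. \tag{2}$$

**The manifold.** Write $S^4=B_+\cup B_-$, a union of two 4-balls meeting in $S^3$. Push disjoint spanning discs for $a$ into $B_+$, and push disjoint spanning discs for $b$ into $B_-$. Let $U\subset B_+$ and $V\subset B_-$ be tubular neighbourhoods of the two families of pushed discs, thin enough to be disjoint. Put

$$H_+=\overline{B_+-U},\qquad H_-=\overline{B_--V},\qquad X=H_+\cup V,\qquad M=H_-\cup U.$$

Then $X$ and $M$ have union $S^4$ and meet in their common boundary. By (A), each of $H_+$ and $H_-$ is a 4-ball with $n$ 1-handles. The components of $V$ are 2-handles attached to $H_+$ along $b$, and those of $U$ are 2-handles attached to $H_-$ along $a$. As $S^4-M$ is the interior of $X$, it follows from (A), (1) and van Kampen's theorem that

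$$\pi_1(S^4-M)\cong\pi_1(X)\cong\langle x_1,\dots,x_n : r_1,\dots,r_n\rangle=G.$$

**The 5-ball.** The product $H_-\times I$ is a 5-ball with $n$ 1-handles. The manifold $M\times I$ is obtained from it by attaching 2-handles along the circles $a_i\times\{\frac12\}$ in the closed 4-manifold $\partial(H_-\times I)$.

The homotopies in (2) can be kept outside the tubular neighbourhood $V\cap S^3$ of $b$, so they lie in $\partial H_-$. By (B), the attaching circles can therefore be simultaneously isotoped in $\partial(H_-\times I)$ to meridians of the $b_i$ at level $\frac12$. By (A), the $i$th circle then crosses the belt sphere of the $i$th 1-handle once and misses the other belt spheres. By (C), $M\times I$ is a 5-ball. ∎

For an example, take $n=4$ and $r_j=x_{j-1}^{-1}x_j^{-1}x_{j-1}x_j^{2}$, with subscripts modulo 4. This presents Higman's infinite group [4], one of the examples in [7]. The exponent sums already have the required values, so Theorem 1 applies directly.

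## 3. A reminder about handles

These are the three standard facts quoted above.

**(A) Removing trivial discs adds 1-handles** [3, §5.4]. Let $c_1,\dots,c_n$ bound disjoint discs in $S^3=\partial B^4$. Push the interiors of the discs into $B^4$, let $N$ be a thin tubular neighbourhood of the pushed discs, and put $H=\overline{B^4-N}$. Then $H$ is a 4-ball with $n$ 1-handles, whose co-cores are the parts in $H$ of the 3-balls swept out by the push. A small meridian of $c_i$ in $S^3-N$ meets the $i$th belt sphere transversely in one point and misses the others. The inclusion $S^3-N\to H$ induces an isomorphism of fundamental groups.

**(B) Homotopy implies isotopy for circles in a 4-manifold** [12]. Two homotopic embeddings of a finite disjoint union of circles in a closed 4-manifold are ambient isotopic. This follows from general position and isotopy extension, since the track of a homotopy is 2-dimensional and lies in a 5-manifold.

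**(C) Cancellation** [3, §4.2]. An ambient isotopy of the attaching circles of 2-handles, carrying their framings along, does not change the resulting manifold. Suppose that $n$ 2-handles are attached to a ball with $n$ 1-handles. If, for each $i$, the $i$th attaching circle meets the $i$th belt sphere transversely in one point and misses the others, then the result is a ball, whatever the framings.

## 4. Arbitrary perfect groups with balanced presentations

It remains to arrange the exponent sums.

**Lemma 2.** *A perfect group with a finite balanced presentation has a presentation of the form required in Theorem 1.*

*Proof.* Let $\langle x_1,\dots,x_n : r_1,\dots,r_n\rangle$ be the given presentation, and let $E$ be the square matrix whose $j$th row lists the exponent sums in $r_j$. The group is perfect, so the rows generate $\mathbb Z^n$ and $\det E=\pm1$. Euclid's algorithm reduces $E$ to the identity by interchanging rows, negating rows, and adding or subtracting one row from another. These operations are effected by interchanging relators, inverting relators, and replacing $r_j$ by $r_jr_k^{\pm1}$ with $k\ne j$. None of these changes alters the normal closure of the relators. ∎

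**Theorem 3** (Lickorish [7]). *For every perfect group $G$ with a finite balanced presentation, there is a compact contractible 4-manifold $M\subset S^4$ such that $\pi_1(S^4-M)\cong G$ and $M\times I$ is a 5-ball. The manifold $M$ also embeds in $S^4$ with contractible complement. If $G$ is non-trivial, the two embeddings are homotopic but not ambient isotopic.*

*Proof.* Lemma 2 and Theorem 1 provide $M\subset S^4$ with $\pi_1(S^4-M)\cong G$ and $M\times I\cong B^5$. In particular, $M$ is contractible. For the second embedding take $M\times\{0\}\subset\partial(M\times I)\cong S^4$. Its complement deformation retracts onto $M\times\{1\}$, and so is contractible. The two embeddings are homotopic because $M$ is contractible. If $G$ is non-trivial, their complements are not homeomorphic, so they are not ambient isotopic. ∎
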